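\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setcitestyle{citesep={;},open={(},close={)},aysep={}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[Mutation rates on the ancestral line]{The mutation rates on the ancestral line in a finite population under frequency-dependent selection}
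\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{keywords:} Moran model, frequency-dependent selection, ancestral line, substitution process, comparison theorem

\bigskip

\section{Abstract}
We study the mutations on the ancestral line of a two-type Moran population. Under genic selection, \citet{BCD} proved in the diffusion and deterministic limits that stronger selection raises the beneficial and lowers the deleterious mutation rate on this line. For finite populations, they gave numerical evidence. We prove the statement for every population size $N\geq2$ and extend it to frequency-dependent selection of any strength and sign. The only assumption is that the total reproduction rate of each type does not decrease with its abundance; an example shows that it cannot be omitted.

For genic selection, we also express the mutation flux in closed form through the mean type frequency, and show that selection makes the sojourns in the fit type stochastically longer. We determine when, and by how much at most, selection can increase the flux, and prove that the flux is unimodal in the selection strength in the diffusion limit.

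\section{Introduction}\label{sec:intro}
\emph{Substitutions} are the mutations that are eventually inherited by an entire population, and so distinguish one species from another. They lie on the ancestral line, the succession of individuals whose progeny never dies out. Without selection, this line mutates like any other. With selection, a mutation changes the prospects of its carrier, so the rates seen on the ancestral line differ from those at which mutations arise. It is natural to expect that any change in favour of one type makes substitutions towards this type faster and substitutions away from it slower. This is not evident, however. The change also affects the composition of the population in which the mutants have to compete, and the type process on the ancestral line is in general not Markov.

\emph{The common ancestor type process} was constructed in the diffusion limit by \citet{Fearnhead} for genic selection, and by \citet{Taylor} for frequency-dependent selection. \citet{KHB} found the type distribution of the common ancestor in the finite Moran model with genic selection. The pruned lookdown ancestral selection graph of \citet{LKBW} gives this distribution a genealogical meaning; see \citet{Cordero} for finite populations, and \citet{BEH} for fittest-type-wins selection. The closest work to ours is that of \citet{BCD}. Their Theorem~5.1 writes the mutation fluxes and rates under genic selection as sums over the solutions of two recursions. Their Theorem~7.4 and Proposition~7.7 establish monotonicity of the rates in the selection strength, in the diffusion limit and the deterministic limit, respectively. They leave the finite case open, and examine the shape of the flux numerically. The identity behind their diffusion proof has since been extended to finite populations by \citet{BCDW}. To our knowledge, monotonicity of the rates has remained open for finite populations, and also for frequency-dependent selection in the presence of genetic drift.

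Our main result, Theorem~\ref{thm:main}, is a comparison theorem that covers finite populations and frequency dependence at once. Raising the reproduction rate of one type, even at a single composition of the population, strictly increases the rate of substitution towards this type and strictly decreases the rate in the opposite direction. We introduce the model in Section~\ref{sec:model}. In Section~\ref{sec:line}, we derive the equations for the ancestral line and, under genic selection, evaluate the flux in closed form (Theorem~\ref{thm:closed}). Section~\ref{sec:parameters} contains the comparison theorem, followed by the results on the sojourn times and the flux. Section~\ref{sec:observation} discusses consequences and what remains open.

\section{The Model}\label{sec:model}
We write $[n]=\{1,\dots,n\}$, $[n]_0=[n]\cup\{0\}$, and $[k:n]=\{k,\dots,n\}$.

\subsection{Frequency-dependent selection}
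There are $N\geq2$ individuals, each of type $0$ or $1$. Each of them mutates to type $j$ at rate $u_j\defeq u\nu_j$, where $u,\nu_0,\nu_1>0$ and $\nu_0+\nu_1=1$. Reproduction is specified by a \emph{scheme} $\rho=(\rho_0,\rho_1)$, that is, two functions $\rho_i:[N]_0\to[0,\infty)$ with $\rho_i(0)=0<\rho_i(N)$. While there are $n\geq1$ individuals of type $i$, each of them gives birth at rate $N\rho_i(n)/n$. The offspring has type $i$ and takes the place of a uniformly chosen member of the population. Thus the individual birth rates are arbitrary functions of the type frequency.

Put $\gamma_i(n)\defeq u_i+\rho_i(n)$. The number $X_t$ of type-$0$ individuals jumps from $k$ to $k+1$ and to $k-1$ at the respective rates
\begin{equation}\label{eq:rates}
 \lambda_k\defeq(N-k)\gamma_0(k)\quad\text{and}\quad\mu_k\defeq k\gamma_1(N-k).
\end{equation}
Its stationary distribution $\pi$ is determined by $\pi_k\lambda_k=\pi_{k+1}\mu_{k+1}$. We always take the population to be stationary, with time running through $\R$. We write $X$ for a random variable with distribution $\pi$, and $Y\defeq N-X$.

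\begin{definition}
A scheme is \emph{monotone} if $\rho_0$ and $\rho_1$ are nondecreasing.
\end{definition}

The condition concerns the total reproduction rate of a type. It allows the individual birth rates to rise or fall with the frequency, and the favoured type to change with it. For example, let $\rho_1(n)=n/N$. Fittest-type-wins selection \citep{BEH} corresponds to $\rho_0(n)=n/N+\sum_j s_j(1-(1-n/N)^j)$ with summable $s_j\geq0$, and is always monotone. Weak frequency-dependent selection corresponds to
\begin{equation}\label{eq:weak}
 \rho_0(n)=\frac nN\Big(1+\frac1N\,\sigma\Big(\frac nN\Big)\Big)
\end{equation}
with a Lipschitz function $\sigma:[0,1]\to\R$. This is monotone as soon as $N$ exceeds the Lipschitz constant of $x\mapsto x\sigma(x)$. It includes dominance as well as balancing and disruptive selection.

\subsection{Genic selection and its diffusion limit}\label{sec:genic}
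By \emph{genic selection} we mean the monotone scheme $\rho_0(n)=(1+s)n/N$, $\rho_1(n)=n/N$ with $s\geq0$. This is the model of \citet{BCD}, and $s=0$ is the neutral case. We borrow its terminology for all schemes, calling mutations $1\to0$ beneficial and mutations $0\to1$ deleterious.

In the \emph{diffusion limit}, $N\to\infty$, $Ns\to\sigma\in[0,\infty)$, and $Nu\to\theta\in(0,\infty)$. Put $\theta_i\defeq\theta\nu_i$. Then $X/N$ converges in distribution to a random variable $\cX$ with density proportional to
\begin{equation}\label{eq:wright}
 x^{\theta_0-1}(1-x)^{\theta_1-1}\ee^{\sigma x},\qquad0<x<1;
\end{equation}
see \citet[Sec.~3.1]{BCD}.

\section{The type process on the ancestral line}\label{sec:line}
In any time interval of length one, it may happen that all individuals mutate to the type of a prescribed individual and are then replaced by its offspring. The probability of this is bounded away from zero, uniformly in the initial state. Hence, almost surely, exactly one individual alive at time $t$ has descendants at all later times. This is the \emph{common ancestor} at time $t$, and we denote its type by $A_t$. The process $(A_t)_{t\in\R}$ is stationary, and we abbreviate $A\defeq A_0$. Following \citet{BCD}, we define its mutation fluxes and rates by
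\[
 f(i,j)\defeq\lim_{\varepsilon\downarrow0}\frac1\varepsilon\,\P(A_0=i,A_\varepsilon=j)\quad\text{and}\quad q(i,j)\defeq\frac{f(i,j)}{\P(A=i)},\qquad i\neq j.
\]

\subsection{The general case}
Let $h_k\defeq\P(A_0=0\mid X_0=k)$ and $g_k\defeq1-h_k$. Then $h_0=g_N=0$ and, by the above, $0<h_k<1$ for $k\in[N-1]$. For $k\in[N-1]_0$, put
\[
 o_k\defeq\frac{\gamma_0(k)}{\gamma_1(N-k-1)},\qquad c_k\defeq\pi_k\lambda_k=\pi_{k+1}\mu_{k+1},\qquad J_k\defeq c_k(h_{k+1}-h_k),
\]
and
\begin{equation}\label{eq:alphabeta}
 \alpha_k\defeq u_0\pi_k\frac{N-k}{k+1}=\frac{u_0\pi_{k+1}}{o_k},\qquad
 \beta_k\defeq u_1\pi_{k+1}\frac{k+1}{N-k}=u_1o_k\pi_k.
\end{equation}
By \eqref{eq:rates},
\begin{equation}\label{eq:compare}
 \alpha_0=c_0,\quad\alpha_k<c_k\ \text{ for }k>0;\qquad
 \beta_{N-1}=c_{N-1},\quad\beta_k<c_k\ \text{ for }k<N-1.
\end{equation}
If the scheme is monotone, then $o_k$ is nondecreasing in $k$.

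Under genic selection, the difference equation in the next proposition is due to \citet{KHB}, and the forward argument for the fluxes appears in \citet[Sec.~5.1]{BCD}. Both carry over to our setting.

\begin{prop}\label{prop:first}
For every scheme and every $k\in[N-1]$,
\begin{equation}\label{eq:h}
 \lambda_k(h_{k+1}-h_k)-\mu_k(h_k-h_{k-1})=u_0\frac{N-k}{k+1}h_{k+1}-u_1\frac{k}{N-k+1}g_{k-1}.
\end{equation}
The two fluxes have a common value $f$, given by
\begin{equation}\label{eq:flux}
 f(1,0)=\sum_{k=0}^{N-1}\alpha_kh_{k+1}=\sum_{k=0}^{N-1}\beta_kg_k=f(0,1).
\end{equation}
\end{prop}
\begin{proof}
In state $k$, beneficial mutations occur at total rate $u_0(N-k)$. By the Markov property and exchangeability within types, the mutant is the common ancestor with probability $h_{k+1}/(k+1)$. Deleterious mutations occur at total rate $u_1k$, and the corresponding probability is $g_{k-1}/(N-k+1)$. No other event changes the type of the common ancestor. Conditioning on the first event after time $0$ therefore gives \eqref{eq:h}. Since two or more events occur in $[0,\varepsilon]$ with probability $O(\varepsilon^2)$, averaging over $\pi$ gives the two sums in \eqref{eq:flux}.

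Multiplied by $\pi_k$, Eq.~\eqref{eq:h} becomes
\begin{equation}\label{eq:J}
 J_k-J_{k-1}=\alpha_kh_{k+1}-\beta_{k-1}g_{k-1},\qquad k\in[N-1].
\end{equation}
Moreover, $J_0=\alpha_0h_1$ and $J_{N-1}=\beta_{N-1}g_{N-1}$ by \eqref{eq:compare}. Summing \eqref{eq:J} now shows that the fluxes agree.
\end{proof}

We will also use \eqref{eq:h} in the following form, obtained on division by $k\ell$, where $\ell=N-k$:
\begin{equation}\label{eq:h2}
 \Big(\frac{\rho_0(k)}k+\frac{u_0}{k+1}\Big)(h_{k+1}-h_k)-\Big(\frac{\rho_1(\ell)}\ell+\frac{u_1}{\ell+1}\Big)(h_k-h_{k-1})
 =\frac{u_0h_k}{k(k+1)}-\frac{u_1g_k}{\ell(\ell+1)}.
\end{equation}
In the neutral case, $h_k=k/N$, $\P(A=0)=\nu_0$, $q(1,0)=u_0$, $q(0,1)=u_1$, and $f=u\nu_0\nu_1$.

\subsection{Genic selection}
Here the flux can be expressed without any reference to ancestry.

\begin{theorem}\label{thm:closed}
Under genic selection,
\begin{equation}\label{eq:closed}
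 f=u_0u_1\,\frac{\Var(X)}{\E[\mu_X]}.
\end{equation}
If $s>0$ and $b\defeq\E[Y]/N$ is the mean frequency of type $1$, then
\begin{equation}\label{eq:closed_b}
 f=Nu\nu_0\nu_1\,\frac{sb(1-b)-u(\nu_1-b)}{s\nu_1(1-b)+\nu_1-b}.
\end{equation}
\end{theorem}

The proof uses the observation of \citet[Sec.~4.2]{KHB} that, under genic selection, \eqref{eq:h} reduces to an equation of first order. We need the solution in the following form.

\begin{lemma}\label{lem:G}
Assume genic selection. For $k\in[N]_0$, let $v_k\defeq\pi_k\gamma_1(N-k)$ and $G_k\defeq v_k\gamma_0(k)g_k$. Let $m\defeq\sum_kkv_k/\sum_kv_k$. Then
\begin{equation}\label{eq:G}
 G_k=\frac{u_0}{m}\sum_{j\leq k}v_j(m-j)=\frac{u_0}{m}\sum_{j>k}v_j(j-m).
\end{equation}
\end{lemma}
\begin{proof}
Since $\rho_i(n)/n$ does not depend on $n$, Eq.~\eqref{eq:h2} says that
\[
 C\defeq\frac{\gamma_0(k)}{k}h_k+\frac{\gamma_1(N-k+1)}{N-k+1}g_{k-1}
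\]
is the same for all $k\in[N]$. Multiplication by $c_{k-1}=kv_k=\pi_{k-1}(N-k+1)\gamma_0(k-1)$ yields
\[
 G_k-G_{k-1}=v_k\big(\gamma_0(k)-Ck\big).
\]
With $G_{-1}\defeq0$, this also holds for $k=0$. The bracket is an affine function of $k$ with value $u_0$ at $k=0$. Because $G_N=0$, its sum against $v$ vanishes. It therefore equals $u_0(1-k/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $\eta_k\defeq(N-k)/\gamma_1(N-k)$. By \eqref{eq:alphabeta},
\begin{equation}\label{eq:entrance}
 \beta_kg_k=\frac{u_1G_k}{\gamma_1(N-k)\gamma_1(N-k-1)}=G_k(\eta_k-\eta_{k+1}).
\end{equation}
Summation by parts in \eqref{eq:flux}, together with \eqref{eq:G} and $m=\E[X\gamma_1(Y)]/\E[\gamma_1(Y)]$, gives
\[
 f=\sum_{k=0}^N(G_k-G_{k-1})\eta_k=u_0\,\E\Big[Y\Big(1-\frac Xm\Big)\Big]
 =u_0\,\frac{\E[Y]\,\E[X\gamma_1(Y)]-\E[XY]\,\E[\gamma_1(Y)]}{\E[\mu_X]}.
\]
As $\gamma_1(Y)=u_1+Y/N$, the numerator equals $u_1(\E[X]\E[Y]-\E[XY])=u_1\Var(X)$. This is \eqref{eq:closed}. The stationarity relation $\E[\lambda_X]=\E[\mu_X]$ reads $s\,\E[XY]=N^2u(\nu_1-b)$. Inserting it into $\Var(X)=N^2b(1-b)-\E[XY]$ and $\E[\mu_X]=Nu_1(1-b)+\E[XY]/N$ gives \eqref{eq:closed_b}.
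\end{proof}

\subsection{Diffusion limit}
Since $\E[\mu_X]/N=\E[XY]/N^2+u_1\E[X]/N$, we can let $N\to\infty$ in \eqref{eq:closed}.

\begin{coro}\label{coro:diffusion}
In the diffusion limit, $Nf$ converges to $\theta_0\theta_1\varphi(\sigma)$, where
\[
 \varphi(\sigma)\defeq\frac{\Var(\cX)}{\E[\cX(1-\cX)]}.
\]
\end{coro}

\section{Parameter dependence}\label{sec:parameters}
We now vary the scheme and keep the mutation parameters fixed.

\subsection{The mutation rates}
\begin{theorem}\label{thm:main}
Let $N\geq2$, and let $\rho$ and $\tilde\rho$ be monotone schemes with
\[
 \tilde\rho_0(n)\geq\rho_0(n)\quad\text{and}\quad\tilde\rho_1(n)\leq\rho_1(n)\qquad\text{for all }n\in[N-1],
\]
where at least one of these inequalities is strict. Then the corresponding mutation rates on the ancestral line satisfy
\[
 \tilde q(1,0)>q(1,0)\quad\text{and}\quad\tilde q(0,1)<q(0,1).
\]
\end{theorem}

We abbreviate $q\defeq q(1,0)$ and regard it as a function of the $\lambda_k$ and $\mu_k$ with $k\in[N-1]$. As is usual in the sensitivity analysis of linear systems, we express its derivatives through the solution $z$ of an adjoint equation. The difficulty is that $z$ may change sign. Where $z$ is nonpositive, the sign of the derivatives can be read off directly. Where it is positive, a maximum principle shows that it is nondecreasing, and a summation by parts then gives the same sign.

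Let $H$ be the tridiagonal matrix indexed by $[N-1]$ with
\[
 H_{k,k-1}=c_{k-1}-\beta_{k-1},\qquad H_{k,k}=-(c_{k-1}+c_k),\qquad H_{k,k+1}=c_k-\alpha_k.
\]
This is the coefficient matrix of $(h_k)_{k\in[N-1]}$ in \eqref{eq:J}. By \eqref{eq:compare}, it is strictly diagonally dominant, hence invertible. In particular, $h$ and $q$ depend smoothly on the parameters. Define $(z_k)_{k\in[N-1]}$ by
\begin{equation}\label{eq:adjoint}
 (H^{\mathsf T}z)_k=q\pi_k-\beta_k,\qquad k\in[N-1].
\end{equation}
Put $z_0\defeq z_1$, $z_N\defeq z_{N-1}$, and $y_k\defeq c_k(z_{k+1}-z_k)$ for $k\in[N-1]_0$. Because $c_0=\alpha_0$ and $c_{N-1}=\beta_{N-1}$, Eq.~\eqref{eq:adjoint} is equivalent to
\begin{equation}\label{eq:z}
 y_k-y_{k-1}=q\pi_k+\alpha_{k-1}z_{k-1}-\beta_k(1-z_{k+1}),\qquad k\in[N-1].
\end{equation}
Finally, let
\begin{equation}\label{eq:S}
 S_k\defeq\sum_{j=k}^{N-1}\beta_jg_j-q\sum_{j=k+1}^{N-1}\pi_jg_j,\qquad k\in[N-1]_0.
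\end{equation}
We need four lemmas. Only the last one uses monotonicity of the scheme.

\begin{lemma}\label{lem:derivative}
For $k\in[N-1]$,
\[
 \lambda_k\frac{\partial q}{\partial\lambda_k}=\frac{S_k-z_kJ_k}{\P(A=1)}\quad\text{and}\quad
 -\mu_k\frac{\partial q}{\partial\mu_k}=\frac{S_{k-1}-z_kJ_{k-1}}{\P(A=1)}.
\]
\end{lemma}
\begin{proof}
For $j\in[N]_0$, put $F_j\defeq u_1\frac{j}{N-j+1}g_{j-1}-qg_j$, where the first term is absent for $j=0$. By \eqref{eq:flux} and \eqref{eq:S},
\begin{equation}\label{eq:F}
 \sum_{j=0}^N\pi_jF_j=f-q\,\P(A=1)=0\quad\text{and}\quad\sum_{j>k}\pi_jF_j=S_k.
\end{equation}
Let a dot denote $\lambda_k\,\partial/\partial\lambda_k$. Since $\pi_j$ is proportional to $\prod_{i<j}\lambda_i/\mu_{i+1}$, we have $\dot\pi_j=\pi_j(\mathbf 1_{\{j>k\}}-\P(X>k))$. Hence $\sum_j\dot\pi_jF_j=S_k$. Differentiating the first identity in \eqref{eq:F} and using \eqref{eq:adjoint}, we obtain
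\[
 \P(A=1)\,\dot q=S_k+\sum_{j=1}^{N-1}(q\pi_j-\beta_j)\dot h_j=S_k+\sum_{j=1}^{N-1}z_j(H\dot h)_j.
\]
Now differentiate \eqref{eq:h} at index $j$ and then multiply by $\pi_j$. This gives $(H\dot h)_j=-J_k\mathbf 1_{\{j=k\}}$, and so the first formula. If the dot denotes $-\mu_k\,\partial/\partial\mu_k$ instead, then $\dot\pi_j=\pi_j(\mathbf 1_{\{j\geq k\}}-\P(X\geq k))$ and $(H\dot h)_j=-J_{k-1}\mathbf 1_{\{j=k\}}$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:green}
For $k\in[N-1]_0$,
\begin{equation}\label{eq:green}
 S_k-z_{k+1}J_k=\beta_kg_k(1-z_{k+1})+g_{k+1}\big(c_kz_{k+1}-(c_k-\alpha_k)z_k\big)+\sum_{j=k+1}^{N-1}\alpha_jz_j.
\end{equation}
\end{lemma}
\begin{proof}
Put
\[
 W_k\defeq z_{k+1}J_k+g_{k+1}y_k+\beta_kg_k(1-z_{k+1})+\alpha_kg_{k+1}z_k.
\]
The claim is that $S_k=W_k+\sum_{j=k+1}^{N-1}\alpha_jz_j$. For $k=N-1$, both sides equal $\beta_{N-1}g_{N-1}$, because $g_N=0$ and $J_{N-1}=\beta_{N-1}g_{N-1}$. The definitions of $J_k$ and $y_k$ imply
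\[
 z_{k+1}J_k+g_{k+1}y_k=z_kJ_k+g_ky_k.
\]
Using this in $W_k$, we find for $k\in[N-1]$ that
\begin{align*}
 W_{k-1}-W_k={}&\beta_{k-1}g_{k-1}-z_k\big(J_k-J_{k-1}+\beta_{k-1}g_{k-1}+\alpha_kg_{k+1}\big)\\
 &-g_k\big(y_k-y_{k-1}-\alpha_{k-1}z_{k-1}+\beta_k(1-z_{k+1})\big).
\end{align*}
The first bracket equals $\alpha_k$ by \eqref{eq:J}, and the second equals $q\pi_k$ by \eqref{eq:z}. So $W_{k-1}-W_k=S_{k-1}-S_k-\alpha_kz_k$, and the claim follows by downward induction.
\end{proof}

By a \emph{descent} of a finite sequence we mean a maximal interval $[k_-:k_+]$ with $k_-<k_+$ on which the sequence is strictly decreasing.

\begin{lemma}\label{lem:h}
We have $J_k\geq0$ for all $k\in[N-1]_0$.
\end{lemma}
\begin{proof}
Otherwise $h$ has a descent $[k_-:k_+]$. It lies in $[N-1]$, since $h_0<h_1$ and $h_{N-1}<h_N$. By maximality, the left-hand side of \eqref{eq:h2} is negative at $k_-$ and positive at $k_+$. But $h$ decreases and $g$ increases along the descent, so the right-hand side is larger at $k_-$ than at $k_+$. This is a contradiction.
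\end{proof}

\begin{lemma}\label{lem:signs}
For a monotone scheme, the following hold.
\begin{enumerate}
\item[(a)] $S_k>0$ for all $k\in[N-1]_0$.
\item[(b)] $z_k<1$ for all $k\in[N]_0$.
\item[(c)] If $k\in[N-1]$ and $z_k\geq0$, then $z_{k-1}\leq z_k\leq z_{k+1}\leq\dots\leq z_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:alphabeta},
\[
 S_k=\beta_kg_k+\sum_{j=k+1}^{N-1}\pi_jg_j(u_1o_j-q).
\]
The terms $\pi_jg_j(u_1o_j-q)$ with $j\in[N-1]_0$ add up to $f-q\,\P(A=1)=0$. Since $o$ is nondecreasing, all negative terms precede all positive ones. So every tail sum is nonnegative, and $S_k\geq\beta_kg_k>0$.

(b) With the help of \eqref{eq:alphabeta}, we rewrite \eqref{eq:z} as
\begin{equation}\label{eq:z2}
 \frac{c_k-\beta_k}{\pi_k}(z_{k+1}-z_k)-\frac{c_{k-1}-\alpha_{k-1}}{\pi_k}(z_k-z_{k-1})=q+\frac{u_0z_k}{o_{k-1}}-u_1o_k(1-z_k).
\end{equation}
The maximum of $z$ is attained at some $k\in[N-1]$. There the left-hand side is nonpositive by \eqref{eq:compare}, whereas the right-hand side would be positive if $z_k\geq1$.

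(c) Let $[k_-:k_+]$ be a descent of $z$. It lies in $[N-1]$ by the definition of $z_0$ and $z_N$. In particular, $k_-<N-1$ and $k_+>1$. By \eqref{eq:compare}, the left-hand side of \eqref{eq:z2} is then negative at $k_-$ and positive at $k_+$. Suppose that $z_{k_-}\geq0$. The monotonicity of $o$ and part (b) give
\[
 \frac{z_{k_+}}{o_{k_+-1}}\leq\frac{z_{k_-}}{o_{k_+-1}}\leq\frac{z_{k_-}}{o_{k_--1}}\quad\text{and}\quad o_{k_+}(1-z_{k_+})\geq o_{k_-}(1-z_{k_-}).
\]
So the right-hand side of \eqref{eq:z2} is at least as large at $k_-$ as at $k_+$, a contradiction. Thus $z$ is negative throughout every descent. If $z_k\geq0$, then $k$ belongs to no descent, so $z_{k-1}\leq z_k\leq z_{k+1}$. Iteration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for every monotone scheme and every $k\in[N-1]$,
\begin{equation}\label{eq:goal}
 S_k-z_kJ_k>0\quad\text{and}\quad S_{k-1}-z_kJ_{k-1}>0.
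\end{equation}
If $z_k\leq0$, this follows from Lemmas~\ref{lem:h} and~\ref{lem:signs}(a). So let $z_k>0$, and consider \eqref{eq:green} at an index $n\in\{k-1,k\}$. By Lemma~\ref{lem:signs}(b) and (c), we have $z_n\leq z_{n+1}$, and $0<z_j<1$ for all $j>n$. The first term on the right-hand side is therefore positive, and the sum is nonnegative. The middle term is nonnegative too, since
\[
 c_nz_{n+1}-(c_n-\alpha_n)z_n\geq\alpha_nz_{n+1}>0.
\]
Hence $S_n-z_{n+1}J_n>0$. For $n=k-1$, this is the second inequality in \eqref{eq:goal}. For $n=k$, it implies the first, because $z_k\leq z_{k+1}$ and $J_k\geq0$.

By Lemma~\ref{lem:derivative}, we now have $\partial q/\partial\lambda_k>0>\partial q/\partial\mu_k$ at every monotone scheme. The line segment from $\rho$ to $\tilde\rho$ consists of monotone schemes. Along it, each $\lambda_k$ has a nonnegative and each $\mu_k$ a nonpositive constant derivative, and not all of these vanish. Thus $\tilde q(1,0)>q(1,0)$. Exchanging the names of the two types, and also the roles of $\rho$ and $\tilde\rho$, preserves the hypotheses and gives $q(0,1)>\tilde q(0,1)$.
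\end{proof}

Since $\P(A=0)/\P(A=1)=q(1,0)/q(0,1)$, the probability of a type-$0$ ancestor is also strictly larger under $\tilde\rho$ than under $\rho$. A special case of the theorem answers the question left open by \citet[Sec.~7.4]{BCD}.

\begin{coro}\label{coro:genic}
Under genic selection, for every $N\geq2$, the rate $q(1,0)$ is strictly increasing and the rate $q(0,1)$ is strictly decreasing in $s\in[0,\infty)$.
\end{coro}

The same holds for each parameter $s_j$ of fittest-type-wins selection. For two Lipschitz functions $\sigma\leq\tilde\sigma$ in \eqref{eq:weak}, the rates are ordered for all large $N$, and the weak inequalities pass to any limit of the rescaled rates.

\begin{remark}\label{rem:counter}
Theorem~\ref{thm:main} fails for general schemes. Take $N=3$, $u_0=2$, $u_1=1$, $\rho_0(1)=x\geq0$, and $\rho_0(2)=\rho_1(1)=\rho_1(2)=0$. Then $\pi$ is proportional to $(1,\,6,\,6(2+x),\,4(2+x))$. Eq.~\eqref{eq:h} is solved by $h_1=\frac13+4\psi$ and $h_2=\frac23+\psi$, where $\psi=x/(9(x+3))$. From \eqref{eq:flux}, we obtain
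\[
 q(1,0)=3+\frac{3(x-27)}{4x^2+33x+81},
\]
which decreases for large $x$. By continuity, there are also counterexamples in which all birth rates are positive.
\end{remark}

\subsection{The sojourn times}
Let $T$ be the length of a typical sojourn of $(A_t)_{t\in\R}$ in type $0$. More precisely, $f\,\P(T>t)$ is the intensity of those deleterious mutations on the ancestral line that end a sojourn longer than $t$. By the Palm inversion formula, $\E[T]=\P(A=0)/f=1/q(0,1)$. So Corollary~\ref{coro:genic} says that $\E[T]$ increases with $s$. In fact, the whole distribution does.

\begin{theorem}\label{thm:sojourn}
Under genic selection, $\P(T>t)$ is strictly increasing in $s$ for every $N\geq2$ and $t>0$.
\end{theorem}

We first consider the state of the population at the end of a sojourn.

\begin{lemma}\label{lem:lr}
Under genic selection, the probability vector $(\beta_kg_k/f)_{k\in[N-1]_0}$ is stochastically nondecreasing in $s$.
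\end{lemma}
\begin{proof}
The factor $\eta_k-\eta_{k+1}$ in \eqref{eq:entrance} does not depend on $s$, and the likelihood ratio order implies the stochastic order. So it suffices to show that $G_k/G_{k-1}$ is nondecreasing in $s$ for $k\in[N-1]$. Let a tilde refer to $\tilde s>s$. By \eqref{eq:rates}, the ratio $\tilde v_j/v_j$ is nondecreasing in $j$, whence $\tilde m\geq m$.

If $m\leq k\leq\tilde m$, then \eqref{eq:G} gives $G_k/G_{k-1}\leq1\leq\tilde G_k/\tilde G_{k-1}$. If $k<m$, we use
\[
 \frac{G_{k-1}}{G_k-G_{k-1}}=\sum_{j<k}\frac{v_j}{v_k}\,\frac{m-j}{m-k},
\]
where every factor is positive and does not increase when $s$ is replaced by $\tilde s$. If $k>\tilde m$, we use
\[
 \frac{G_k}{G_{k-1}-G_k}=\sum_{j>k}\frac{v_j}{v_k}\,\frac{j-m}{k-m},
\]
where every factor is positive and does not decrease. In both cases, $G_k/G_{k-1}\leq\tilde G_k/\tilde G_{k-1}$.
\end{proof}

It remains to follow a line backward in time in the reversible population. This is the finite counterpart of the structured coalescent approach of \citet{Taylor}.

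\begin{proof}[Proof of Theorem~\ref{thm:sojourn}]
Among the type-$0$ individuals at time $t$, let $R_t$ be the fraction whose ancestors had type $0$ throughout $[0,t]$. Put $\Phi_t(k)\defeq\E[R_t\mid X_t=k]$ for $k\in[N]$. Given the present state, the fate of a mutant is independent of the past. The argument for \eqref{eq:flux} therefore gives
\begin{equation}\label{eq:T}
 \P(T>t)=\sum_{k=0}^{N-1}\frac{\beta_kg_k}{f}\,\Phi_t(k+1).
\end{equation}
A beneficial mutation that leads from state $k-1$ to state $k$ multiplies $R$ by $1-1/k$. Every other event leading to a state $k\geq1$ preserves the mean of $R$, because the individuals involved are uniformly chosen within their types. Hence
\[
 \pi_k\,\partial_t\Phi_t(k)=c_k\big(\Phi_t(k+1)-\Phi_t(k)\big)+c_{k-1}\big(\Phi_t(k-1)-\Phi_t(k)\big)-\alpha_{k-1}\Phi_t(k-1),
\]
where $c_N\defeq0$. With $\kappa_k\defeq u_0/o_{k-1}$, this reads $\partial_t\Phi_t=K\Phi_t$, $\Phi_0=1$, where
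\[
 K\Phi(k)=\lambda_k\big(\Phi(k+1)-\Phi(k)\big)+(\mu_k-\kappa_k)\big(\Phi(k-1)-\Phi(k)\big)-\kappa_k\Phi(k).
\]
By \eqref{eq:compare}, $\kappa_1=\mu_1$, and $\kappa_k<\mu_k$ for $k\geq2$. So $K$ generates an irreducible birth-death process on $[N]$ with killing, and $\Phi_t>0$. The differences $d_k\defeq\Phi_t(k+1)-\Phi_t(k)$, $k\in[N-1]$, vanish at $t=0$ and satisfy
\[
 \partial_td_k=\lambda_{k+1}d_{k+1}+(\mu_k-\kappa_k)d_{k-1}-(\lambda_k+\mu_{k+1})d_k+(\kappa_k-\kappa_{k+1})\Phi_t(k).
\]
The off-diagonal coefficients and the inhomogeneous term are nonnegative, so $d_k\geq0$.

Let a prime denote the derivative with respect to $s$. We have $\lambda_k'\geq0$, $\mu_k'=0$, $\kappa_1'=0$, and $\kappa_k'<0$ for $k\geq2$. Thus $K'\Phi_t(k)=\lambda_k'd_k-\kappa_k'\Phi_t(k-1)$ is nonnegative, and positive for $k\geq2$. By irreducibility, all entries of
\[
 \Phi_t'=\int_0^t\ee^{(t-r)K}K'\Phi_r\dd r
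\]
are positive for $t>0$. So $\Phi_t(k)$ is nondecreasing in $k$ and strictly increasing in $s$. The claim now follows from \eqref{eq:T} and Lemma~\ref{lem:lr}.
\end{proof}

\subsection{The mutation fluxes}
We have $1/f=1/q(1,0)+1/q(0,1)$, and selection moves the two terms in opposite directions. It is known that, with biased mutation, the net effect can be an acceleration; see \citet{McVean} for the limit of rare mutation, and \citet{CJ} for numerical results at higher mutation rates. The next theorem gives the exact condition and the best upper bound. We write $f(s)$ for the flux under genic selection.

\begin{theorem}\label{thm:bounds}
Assume genic selection and let $N\geq2$.
\begin{enumerate}
\item[(a)] For all $s>0$, we have $q(1,0)\,q(0,1)<u^2\nu_0\nu_1$ and $f(s)<\frac12u\sqrt{\nu_0\nu_1}$.
\item[(b)] There exists $s>0$ with $f(s)>f(0)$ if and only if $\nu_1>\nu_0$. Moreover,
\[
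 \frac{f'(0)}{f(0)}=\frac{(N-1)(\nu_1-\nu_0)}{Nu+2}.
\]
\item[(c)] If $\nu_1>\nu_0$ and $s=u(\nu_1-\nu_0)$, then $f(s)\to\frac12u\sqrt{\nu_0\nu_1}$ as $N\to\infty$ with $u$ fixed.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the following results of \citet[Sec.~4.1 and Thm.~5.1]{BCD}. Let $a_0=b_0=1$, $a_N=b_{N+1}=0$, and
\begin{align}
 s\tfrac{N-n}N(a_{n-1}-a_n)&=u_0a_n+\big(\tfrac{n+1}N+u_1\big)(a_n-a_{n+1}),&&n\in[N-1],\label{eq:a}\\
 \big(\tfrac{n-1}N+u_1\big)(b_{n-1}-b_n)&=u_0b_n+s\tfrac{N-n}N(b_n-b_{n+1}),&&n\in[N].\label{eq:b}
\end{align}
These sequences are tail probabilities and sampling probabilities, respectively, and $a_{n-1},b_n>0$ for $n\in[N]$ if $s>0$. With all sums taken over $n\in[N]$, one has $f=u_0\sum a_{n-1}b_n$ and
\[
 q(1,0)=u_0\frac{\sum a_{n-1}b_n}{\sum(a_{n-1}-a_n)b_n},\qquad
 q(0,1)=u_1\frac{\sum(a_{n-1}-a_n)(b_{n-1}-b_n)}{\sum a_{n-1}(b_{n-1}-b_n)}.
\]

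(a) For $n\in[N]$, put $\xi_n\defeq1-a_n/a_{n-1}$ and $\zeta_n\defeq b_{n-1}/b_n-1$. Then \eqref{eq:a} and \eqref{eq:b} become
\begin{equation}\label{eq:ratios}
 s\tfrac{N-n}N\,\frac{\xi_n}{1-\xi_n}=u_0+\big(\tfrac{n+1}N+u_1\big)\xi_{n+1},\qquad
 \big(\tfrac{n-1}N+u_1\big)\zeta_n=u_0+s\tfrac{N-n}N\,\frac{\zeta_{n+1}}{1+\zeta_{n+1}},
\end{equation}
where the last term is absent for $n=N$. We have $0<\xi_{N-1}<\xi_N=1$ and $\zeta_{N-1}>\zeta_N>0$. Comparing consecutive equations, we see by downward induction that $\xi$ is strictly increasing and $\zeta$ is strictly decreasing, and that both are positive. Let $\langle\cdot\rangle$ denote the average with weights proportional to $a_{n-1}b_n$. Chebyshev's sum inequality gives
\[
 \frac{q(1,0)\,q(0,1)}{u_0u_1}=\frac{\langle\xi\zeta\rangle}{\langle\xi\rangle\langle\zeta\rangle}<1.
\]
Consequently,
\begin{equation}\label{eq:fsquare}
 f(s)^2=q(1,0)\,q(0,1)\,\P(A=0)\,\P(A=1)<u_0u_1\,\P(A=0)\,\P(A=1)\leq\tfrac14u_0u_1.
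\end{equation}

(b) The first equation in \eqref{eq:ratios} shows that $1-\xi_n=O(s)$ as $s\downarrow0$. So $a_n=O(s^n)$, and \eqref{eq:a} yields $a_1'=(N-1)/(Nu+2)$ at $s=0$. From \eqref{eq:b}, again at $s=0$,
\[
 b_1=\nu_1,\qquad b_2=\nu_1\frac{Nu\nu_1+1}{Nu+1},\qquad b_1'=-\frac{(N-1)\nu_0\nu_1}{Nu+1}.
\]
Inserting this into $f'(0)=u_0(b_1'+a_1'b_2)$ gives the stated derivative, which is positive if $\nu_1>\nu_0$. If $\nu_0\geq\nu_1$ and $s>0$, then $\P(A=0)>\nu_0\geq\frac12$ by Corollary~\ref{coro:genic}. So $\P(A=0)\P(A=1)<\nu_0\nu_1$, and \eqref{eq:fsquare} gives $f(s)<u\nu_0\nu_1=f(0)$.

(c) By \citet[Cor.~5.4]{BCD}, we have $q(1,0)\to u_0/(1-p)$ and $q(0,1)\to u_1(1-p)$ as $N\to\infty$, where $p$ is the smaller root of $u_1p^2-(u+s)p+s=0$. For $s=u(\nu_1-\nu_0)$, this means $1-p=\sqrt{\nu_0/\nu_1}$, so both rates converge to $u\sqrt{\nu_0\nu_1}$.
\end{proof}

In the diffusion limit, Corollary~\ref{coro:diffusion} allows us to establish the shape that \citet[Sec.~7.5]{BCD} observed numerically.

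\begin{theorem}\label{thm:unimodal}
Let $\theta>0$. If $\nu_0\geq\nu_1$, then $\varphi$ is strictly decreasing on $[0,\infty)$. If $\nu_0<\nu_1$, there is $\sigma_*\in(0,\infty)$ such that $\varphi$ is strictly increasing on $[0,\sigma_*]$ and strictly decreasing on $[\sigma_*,\infty)$.
\end{theorem}
\begin{proof}
Let $\bar x\defeq\E[\cX]$, and let primes now refer to $\sigma$. By \eqref{eq:wright}, $\bar x'=\Var(\cX)>0$, and $\bar x$ increases from $\nu_0$ at $\sigma=0$ to $1$ as $\sigma\to\infty$. Integration by parts gives $\sigma\,\E[\cX(1-\cX)]=\theta\bar x-\theta_0$. For $\sigma>0$, we thus have
\[
 \sigma\bar x'=(\theta\bar x-\theta_0)\varphi\quad\text{and}\quad1+\varphi=\frac{\sigma\bar x(1-\bar x)}{\theta\bar x-\theta_0}.
\]
Taking the logarithmic derivative of the second identity and inserting the first, we arrive at
\begin{equation}\label{eq:ode}
 \sigma\varphi'=(1+\varphi)D,\quad\text{where}\quad D\defeq1-\varphi\Psi\quad\text{and}\quad\Psi\defeq\theta_0\frac{1-\bar x}{\bar x}+\theta_1\frac{\bar x}{1-\bar x}.
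\end{equation}
Put $I(\sigma)\defeq\exp\int_1^\sigma(1+\varphi(\tau))\Psi(\tau)\tau^{-1}\dd\tau$. Then \eqref{eq:ode} implies $(ID)'=-I\varphi\Psi'$. As $\sigma\downarrow0$, the function $I$ tends to $0$ and $D$ stays bounded. Hence $\varphi'(\sigma)$ has the sign of
\begin{equation}\label{eq:ID}
 I(\sigma)D(\sigma)=-\int_0^\sigma I(\tau)\varphi(\tau)\Psi'(\tau)\dd\tau.
\end{equation}
Now $\Psi'$ has the sign of $\bar x/(1-\bar x)-\sqrt{\nu_0/\nu_1}$, and $\bar x/(1-\bar x)$ increases strictly from $\nu_0/\nu_1$ to $\infty$. If $\nu_0\geq\nu_1$, then $\Psi'>0$ on $(0,\infty)$, and so $\varphi'<0$. If $\nu_0<\nu_1$, then $\Psi'$ changes sign exactly once, from negative to positive. So \eqref{eq:ID} first increases strictly from $0$ and then decreases strictly. It must become negative, for otherwise the positive function $\varphi$ would be nondecreasing and bounded by $1/\Psi$, which tends to $0$. Its unique positive zero is $\sigma_*$.
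\end{proof}

\section{Theory and observation}\label{sec:observation}
The flux on the ancestral line is the quantity that is seen in comparisons between species. By \eqref{eq:closed_b}, under genic selection it is determined by the model parameters and a single statistic of the present population, the mean frequency of the unfit type. By Theorem~\ref{thm:bounds}, it can exceed its neutral value only if mutation is biased towards the unfit type, and then by a factor of less than $1/(2\sqrt{\nu_0\nu_1})$. For $\nu_1=0.99$, the value that \citet{BCD} use for the mitochondrial control region, this factor is about $5.03$, whatever $N$, $u$, and $s$ may be.

Theorem~\ref{thm:main} shows that the suppression of deleterious substitutions depends neither on a large-population approximation nor on selection being genic. It holds for every monotone scheme, other than a neutral one, in which type-$0$ individuals give birth at rate at least $1$ and type-$1$ individuals at rate at most $1$.

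Two finer questions on genic selection remain open. We have proved unimodality of the flux only in the diffusion limit. And for the sojourns in type $1$, we have shown that their mean decreases with $s$, but not that they decrease stochastically.

\end{document}
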